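\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\overline{\operatorname{co}}\,}
\allowdisplaybreaks[2]

\title[The Gruenberg--R{\o}nning--Ruscheweyh conjecture]
{A sharp disproof of the Gruenberg--R{\o}nning--Ruscheweyh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The multiplier conjecture of Gruenberg, R{\o}nning and Ruscheweyh, a
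proposed strengthening of de Branges' theorem, asserts that
$\Re\bigl((f*g*h)(z)/z\bigr)>0$ in the unit disk whenever $f,g,h$ are
normalized, $g$ and $h$ are univalent, and $|f''|\leq\Re f'$.
We give an explicit counterexample, obtained from an exact beta
integral for a binomial kernel with complex exponent. We then determine
the size of the failure. Over polynomials $f$ of degree at most $n$,
the infimum of the real part is $-(2+\sqrt2+o(1))\sqrt{\log n}$.
If $h$ is the Koebe function, the constant is $1+\sqrt2$. The estimate
that is uniform in $g$ and $h$ rests on a finite-radius form of
Bazilevich's inequality, and it is attained asymptotically by slowly
turning spirals. As consequences we obtain a sharp Bernstein-type
inequality for convolution with a univalent function and the exact
growth of dilated univalent functions in the space of Cauchy
transforms of order two.
\end{abstract}
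\maketitle

\section{Introduction and main result}

Write $v_k$ for the $k$th Taylor coefficient of a function $v$ analytic
in $\D=\{|z|<1\}$, and $\|v\|=\sup_\D|v|$. Call $v$ normalized if
$v_0=0$ and $v_1=1$. Let $\cS$ be the class of normalized univalent
functions, let $\co\cS$ be its closed convex hull, and put
\[
 \cD=\{f\text{ normalized}:|f''|\leq\Re f'\text{ in }\D\},\qquad
 K_\mu(z)=\frac z{(1-z)^\mu},\qquad K=K_2.
\]
With $*$ denoting the Hadamard product, define
\begin{equation}\label{eq:Lambda}
 \Lambda(f,g,h;z)=\frac{(f*g*h)(z)}z=\sum_{k\geq1}f_kg_kh_kz^{k-1}.
\end{equation}

Gruenberg, R{\o}nning and Ruscheweyh \cite{GRR} conjectured in 1990 that
\begin{equation}\label{eq:conj}
 \Re\Lambda(f,g,h;z)>0\qquad(f\in\cD,\quad g,h\in\co\cS,\quad z\in\D).
\end{equation}
The choice $f=z+z^n/n^2$, $h=K$ gives $|g_n|\leq n$, so
\eqref{eq:conj} contains de Branges' theorem \cite{dB}.

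The conjecture was proved in \cite{GRR} for close-to-convex $g$ and $h$,
and for several special $f$; the latter cases extend theorems of
Szeg\H o and Kobori on sections of univalent functions. Fournier and
Ruscheweyh \cite{FR} studied further special cases and observed that
\eqref{eq:conj} also contains Sheil-Small's former conjecture. We know
of no published resolution.

The closest earlier result in the negative direction is due to
MacGregor \cite{MacG}. He constructed a univalent function outside the
space $\cF_2$ of Cauchy transforms of order two. By duality,
\eqref{eq:conj} with $h=K$ would place all of $\cS$ in $\cF_2$, so his
example is incompatible with the conjecture. We have not seen this
implication recorded. It gives neither an explicit triple nor a rate,
and it is not used below.

To measure the failure, let $m_2(n)$ be the infimum of
$\Re\Lambda(f,g,h;z)$ over polynomials $f\in\cD$ of degree at most $n$,
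$g,h\in\co\cS$ and $z\in\D$. Let $m_1(n)$ be the same infimum with $h=K$.

\begin{theorem}\label{thm:main}
The inequality \eqref{eq:conj} is false. For the univalent functions
$g=K_\mu$, $\mu=(49+7\ii)/25$, and $h=K$, there are $f\in\cD$ and
$r\in(0,1)$ with $\Re\Lambda(f,g,h;r)<-1$. Moreover, as $n\to\infty$,
\begin{equation}\label{eq:main}
 m_1(n)\sim-(1+\sqrt2)\sqrt{\log n},\qquad
 m_2(n)\sim-(2+\sqrt2)\sqrt{\log n}.
\end{equation}
\end{theorem}

\subsection{Consequences of the main theorem}

The following two statements are proved in Section~\ref{sec:completion}.

\begin{corollary}[A Bernstein-type inequality]\label{cor:bernstein}
The least constant $C_n$ such that $\|P*g\|\leq C_n\|P'\|$ for all
$g\in\cS$ and all polynomials $P$ of degree at most $n$ satisfies
$C_n\sim\sqrt{\log n}$.
\end{corollary}

\begin{corollary}[Radial form]\label{cor:radial}
As $r\uparrow1$,
\[
 \inf\bigl\{\Re\Lambda(f,g,h;z):f\in\cD,\ g,h\in\co\cS,\ |z|=r\bigr\}
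 \sim-(2+\sqrt2)\sqrt{\log\frac1{1-r}}.
\]
\end{corollary}

Section~\ref{sec:cauchy} gives a sharp quantitative form of
MacGregor's theorem.

\subsection{Structure of the proof}

The choice of kernel is suggested by Ma's proof of the Koumandos--Ruscheweyh conjecture
\cite{Ma}. There a section of the binomial series is written as an
exact beta integral and controlled by a moment estimate, and sharpness
is read off from the kernels $K_\mu$ in a scaling limit at $z=1$.
In Section~\ref{sec:beta} we take these kernels with complex $\mu$
and write their coefficients as Euler beta integrals.
The beta weight then oscillates, and a bounded test function can cancel
the oscillation. This gives the explicit counterexample.

Sections~\ref{sec:comparison} and \ref{sec:upper} bound $\Lambda$ for
all univalent $g$ and $h$. The sum \eqref{eq:Lambda} is cut into dyadic
scales of three kinds. With $T=\log n$ and $q\in\{1,2\}$ as in $m_q(n)$,
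their contributions after normalization are as follows:
\[
\begin{array}{c|c|c}
\text{scales}&\text{tool}&\text{contribution}\\ \hline
g\text{ or }h\text{ is small}&\text{integral means}&O(1/T)\\
\text{irregular}&\text{counting}&O(T^{1/4}\log^2T)\\
\text{regular}&\text{Bazilevich comparison}&(1+o(1))\sqrt{qT}.
\end{array}
\]
Section~\ref{sec:spirals} attains this bound by letting the exponent
$\mu$ vary slowly with the scale. No step uses a computer or
de Branges' theorem.

\section{Reduction to bounded polynomials}

We use the following classical facts, all found in \cite{Duren}.
If $g\in\cS$ and $|z|=r$, then
\begin{equation}\label{eq:classical}
 \frac r{(1+r)^2}\leq|g(z)|\leq K(r),\qquad
 \left|\frac{zg'(z)}{g(z)}\right|\leq\frac{1+r}{1-r},\qquad
 |g_k|\leq ek.
\end{equation}
In particular $|g(z)|/K(|z|)$ is nonincreasing along every radius.
Hence $\rho_g(r)=\max_{|z|=r}|g(z)|/K(r)$ is nonincreasing and at most $1$.
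Prawitz's inequality reads
\begin{equation}\label{eq:prawitz}
 I_g(r):=\frac1{2\pi}\int_0^{2\pi}|g(re^{\ii\theta})|\dd\theta
 \leq\int_0^r\frac{\rho_g(t)}{(1-t)^2}\dd t.
\end{equation}

Since $\Lambda$ is linear and continuous in each of $g$ and $h$, it is
enough to consider $g,h\in\cS$. Throughout we put
\[
 c_k=\frac{g_k}k,\qquad d_k=\frac{h_k}k,\qquad
 S_kv=v_0+\dots+v_k,\qquad \Delta c_k=c_{k+1}-c_k.
\]
Define
\[
 M_2(n)=\sup\Bigl|\sum_{k=1}^np_kc_kd_k\Bigr|,
\]
where the supremum is over $g,h\in\cS$ and polynomials
$p=\sum_{k=1}^np_kz^k$ with $\|p\|\leq1$. Define $M_1(n)$ in the same
way with $h=K$, that is, with $d_k=1$.

\begin{lemma}\label{lem:reduction}
Every $f\in\cD$ satisfies $\|f''\|\leq1+\sqrt2$ and
$\sum k|f_k|\leq C$, where $C$ is absolute. If $f\in\cD$ has degree at
most $n$, then
\begin{equation}\label{eq:reduction}
 |\Lambda(f,g,h;z)|\leq(1+\sqrt2)M_q(n)+O(1)\qquad(|z|\leq1),
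\end{equation}
with $q=2$ in general and $q=1$ when $h=K$.
\end{lemma}
\begin{proof}
The first bound is the usual argument with Jack's lemma. Write
$f'=(1+\omega)/(1-\omega)$, where $\omega(0)=0$ and $|\omega|<1$.
The condition $f\in\cD$ becomes $2|\omega'|\leq1-|\omega|^2$.
At a point where $|\omega|$ is largest on $|z|=r$, Schwarz's lemma gives
$|\omega'|\geq|\omega|$. Therefore $|\omega|\leq\sqrt2-1$ in $\D$, and
$|f''|\leq|f'|\leq1+\sqrt2$. Parseval's formula for $f''$ and the
Cauchy--Schwarz inequality then bound $\sum k|f_k|$. Consequently
\begin{equation}\label{eq:split}
 \Lambda(f,g,h;z)=\sum_kk(k-1)f_kz^{k-1}c_kd_k+O(1).
\end{equation}
The numbers $k(k-1)f_kz^{k-1}$ are the coefficients of
$x\mapsto x^2zf''(zx)$, whose norm is at most $1+\sqrt2$.
\end{proof}

\section{An exact beta integral and the counterexample}\label{sec:beta}

Let $\omega=e^{\ii\alpha}=1-a+\ii b$, with $0<\alpha<\pi/3$, so that
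$0<a<1/2$ and $b>0$. Take $g=K_{1+\omega}$. Then
\[
 e^{-\ii\alpha/2}\frac{zg'(z)}{g(z)}
 =\cos\frac\alpha2\cdot\frac{1+z}{1-z}-\ii\sin\frac\alpha2
\]
has positive real part. Thus $g$ is spirallike, and $g\in\cS$.

\begin{lemma}\label{lem:beta}
If $f$ is normalized and $\phi=(zf')'$, then
\begin{equation}\label{eq:beta}
 \Lambda(f,K_{1+\omega},K;z)
 =\frac{\sin\pi\omega}{\pi\omega}
   \int_0^1\Bigl(\frac t{1-t}\Bigr)^\omega\phi(tz)\dd t .
\end{equation}
If $\|\phi-1\|\leq1/2$, then $f\in\cD$.
\end{lemma}
\begin{proof}
We have $\Lambda=\sum\phi_{k-1}c_kz^{k-1}$. Euler's beta integral and
the identity $\Gamma(1+\omega)\Gamma(1-\omega)=\pi\omega/\sin\pi\omega$
give
\[
 c_k=\frac{(1+\omega)_{k-1}}{k!}
 =\frac{\sin\pi\omega}{\pi\omega}\int_0^1t^{k-1+\omega}(1-t)^{-\omega}\dd t.
\]
Summation proves \eqref{eq:beta}.

For the second assertion, Schwarz's lemma gives $|\phi(z)-1|\leq|z|/2$.
As $f'(z)=\int_0^1\phi(tz)\dd t$, we get $|f'(z)-1|\leq|z|/4$. Since
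$zf''=\phi-f'$, it follows that $|f''|\leq3/4\leq\Re f'$.
\end{proof}

\begin{proposition}\label{prop:explicit}
For $|x|=1$ let $f$ be the normalized solution of
\[
 (zf')'=1+\tfrac12xe^{-\pi b/2}z(1-z)^{\ii b}.
\]
Then $f\in\cD$, and for a suitable $x$,
\begin{equation}\label{eq:explicit}
 \lim_{r\uparrow1}\Re\Lambda(f,K_{1+\omega},K;r)
 \leq1-\frac{b(1-2a)}{2a}e^{-\pi b/2}.
\end{equation}
\end{proposition}
\begin{proof}
Since $|(1-z)^{\ii b}|\leq e^{\pi b/2}$, Lemma~\ref{lem:beta} gives
$f\in\cD$. Let $Z$ be a random variable with density $a(1-t)^{a-1}$ on
$(0,1)$. By \eqref{eq:beta} and dominated convergence, $\Lambda$ tends
to $1+xQ$, where
\[
 Q=\frac{e^{-\pi b/2}}{2a}\,\frac{\sin\pi\omega}{\pi\omega}\,
   \E Z^{1+\omega}.
\]
Now $|1-t^{1+\omega}|\leq2(1-t)$ on $(0,1)$, and $\E(1-Z)=a/(1+a)$.
Hence $|\E Z^{1+\omega}|\geq1-2a$. Also
$|\sin\pi\omega|\geq\sinh\pi b\geq\pi b$. Choose $x=-\overline Q/|Q|$.
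\end{proof}

For $\omega=(24+7\ii)/25$ we have $a=1/25$, $b=7/25$ and
$e^{-\pi b/2}>0.64$. The right side of \eqref{eq:explicit} is then less
than $1-3.22\cdot0.64<-1$. This proves the first assertion of
Theorem~\ref{thm:main}. Since $b/a=\cot(\alpha/2)$, the right side tends
to $-\infty$ as $\alpha\downarrow0$. So the conjecture fails in every
neighborhood of the pair $(K,K)$.

\section{A comparison valid for all univalent functions}\label{sec:comparison}

For $g\in\cS$ put
\[
 u=\frac gK,\qquad L=\log u=\sum_{k\geq1}l_kz^k,\qquad
 \lambda(r)=-\log|u(r)|.
\]
The function $\lambda$ is nonnegative and nondecreasing. By
\eqref{eq:classical}, $|zL'(z)|\leq C/(1-|z|)$, so Cauchy's estimate gives
\begin{equation}\label{eq:lcrude}
 |l_k|\leq C
\end{equation}
with an absolute constant.

Bazilevich's inequality states that $\sum k|l_k|^2\leq2\lambda(1-)$.
We need a version at a finite radius. Its proof follows Milin's
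derivation from the Grunsky inequality; see \cite{Milin} and
\cite[Chapter~5]{Duren}.

\begin{lemma}\label{lem:bazilevich}
If $0<r<R<1$ and $\eps:=K(r)/|g(R)|\leq1/2$, then
\[
 \Bigl(\sum_{k\geq1}k|l_k|^2r^{2k}\Bigr)^{1/2}
 \leq\sqrt{2\lambda(R)}+4\eps.
\]
\end{lemma}
\begin{proof}
Define $A_k$ by
\[
 \log\frac{zR\,(g(z)-g(R))}{(z-R)\,g(z)g(R)}=-\sum_{k\geq1}A_kz^k.
\]
The Grunsky inequality \cite[Chapter~4]{Duren} says that
$\sum k|A_k|^2\leq-\log(1-R^2)$. Setting $z=R$ gives
$-\Re\sum A_kR^k=\log|R^2g'(R)/g(R)^2|$. Expanding the square and using
\eqref{eq:classical}, we obtain
\[
 \sum_{k\geq1}k\Bigl|A_k-\frac{R^k}k\Bigr|^2
 \leq2\log\frac{R^2|g'(R)|}{(1-R^2)|g(R)|^2}\leq2\lambda(R).
\]
Because $(1-z/R)(1-Rz)=(1-z)^2(1-K(z)/K(R))$, for $|z|\leq r$ we have
\[
 \sum_{k\geq1}\Bigl(A_k-\frac{R^k}k\Bigr)z^k
 =L(z)+\log\Bigl(1-\frac{K(z)}{K(R)}\Bigr)
      -\log\Bigl(1-\frac{g(z)}{g(R)}\Bigr).
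\]
Each of the last two logarithms is univalent in $|z|<r$ and has modulus
at most $2\eps$ there. If $v$ is either one, the area formula gives
$\sum k|v_k|^2r^{2k}\leq4\eps^2$. The triangle inequality finishes the
proof.
\end{proof}

\begin{lemma}\label{lem:differences}
For $k\geq1$,
\begin{equation}\label{eq:coefficients}
 c_k=\frac1k[z^{k-1}]\frac{u}{(1-z)^2},\qquad
 \Delta c_k=\frac1{k(k+1)}[z^k]\frac{uzL'}{1-z}.
\end{equation}
Put $H_k=\frac1{k(k+1)}\sum_{i\leq k}il_i$. For every nonnegative
nonincreasing sequence $\beta_k$,
\begin{equation}\label{eq:hardy}
 \sum_{k\geq1}\beta_kk|H_k|^2\leq\sum_{i\geq1}\beta_ii|l_i|^2.
\end{equation}
\end{lemma}
\begin{proof}
The first identity is the definition of $u$. With $v=g/z=u/(1-z)^2$,
\[
 \sum_k\bigl(kg_{k+1}-(k+1)g_k\bigr)z^k=zv'-(z^2v)'=\frac{zu'}{1-z},
\]
which is the second. By Cauchy--Schwarz,
$k|H_k|^2\leq(k+1)^{-2}\sum_{i\leq k}i^2|l_i|^2$. Multiply by $\beta_k$,
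sum, and use $\sum_{k\geq i}(k+1)^{-2}\leq1/i$.
\end{proof}

\section{A uniform upper bound for all large degrees}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For $q=1,2$, one has $M_q(n)\leq(1+o(1))\sqrt{q\log n}$.
\end{proposition}

Fix $p,g,h$ as in the definition of $M_q(n)$, with $n$ large. All
estimates in this section are uniform in these functions. Put
\[
 T=\log n,\qquad X=\lceil B\log T\rceil,\qquad
 \eta=T^{-1/8},\qquad r_j=\exp(-2^{-j}).
\]
Here $B\geq3$ is an absolute constant chosen in
Lemma~\ref{lem:regular}. Note that $2^X\geq T^2$. A tilde marks the
quantity formed from $h$ instead of $g$.

\subsection{The dyadic decomposition}

Choose a smooth function $w$, supported in $[1/2,2]$, with
$0\leq w\leq1$ and $\sum_{j\geq0}w(x/2^j)=1$ for $x\geq1$. Set
\[
 \Gamma_j=\sum_kw(k/2^j)\,p_kc_kd_k.
\]
Let $\chi(x)=w(x)x^{-2}e^{2x}$. Then
\[
 \Gamma_j=4^{-j}\sum_k\chi(k/2^j)\,p_k\,(g_kr_j^k)(h_kr_j^k).
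\]
Two summations by parts show that $\sum_k\chi(k/2^j)e^{\ii k\theta}$ is
$O(\min\{2^j,2^{-j}\theta^{-2}\})$ for $|\theta|\leq\pi$, so its $L^1$
norm is bounded. Writing $\Gamma_j$ as a convolution on the circle and
using \eqref{eq:prawitz}, we get
\begin{equation}\label{eq:block}
 |\Gamma_j|\leq C\,4^{-j}I_g(r_j)I_h(r_j)\leq C.
\end{equation}

Let $J$ be the largest integer in $[0,\log_2n]$ for which
$\rho_g(r_J)$ and $\rho_h(r_J)$ are both at least $T^{-2}$. It exists by
\eqref{eq:classical}. Suppose that $j>J+X$ and $\Gamma_j\neq0$. Then
$J+1\leq\log_2n$, so one of the two functions, say $g$, has
$\rho_g(r_{j-X})<T^{-2}$. Splitting the integral in \eqref{eq:prawitz}
at $r_{j-X}$ gives $2^{-j}I_g(r_j)\leq C(2^{-X}+T^{-2})$. Only $O(T)$ of
the $\Gamma_j$ are nonzero, and therefore
\begin{equation}\label{eq:small}
 \sum_{j>J+X}|\Gamma_j|=O(1/T).
\end{equation}

Rotations of $g$ and $h$ can be absorbed in $p$. We may thus assume that
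both attain their maximum modulus on $|z|=r_J$ at the point $r_J$; the
Koebe function already does so. Then $\lambda(r_j)\leq2\log T$ for
$j\leq J$. Put
\[
 e_i=\sum_{2^i\leq k<2^{i+1}}k|l_k|^2,\qquad E_j=\sum_{i=0}^je_i.
\]
For $0\leq j\leq J-2X$, apply Lemma~\ref{lem:bazilevich} with
$r=r_{j+X}$ and $R=r_{j+2X}$. We have $\eps\leq CT^24^{-X}\leq CT^{-2}$,
and $r^k\geq\exp(-2^{1-X})$ for $k<2^{j+1}$. Hence
\begin{equation}\label{eq:energy}
 E_j\leq2\lambda(r_{j+2X})+O(1/T)\leq5\log T
 \qquad(0\leq j\leq J-2X).
\end{equation}
The same holds for $h$.

Call $j$ \emph{regular} if $0\leq j\leq J-5X$ and
$e_i,\tilde e_i\leq\eta^2$ for all $i\geq0$ with $|i-j|\leq3X$.
By \eqref{eq:energy}, the number of indices $0\leq j\leq J+X$ that are
not regular is
\begin{equation}\label{eq:count}
 O(X\eta^{-2}\log T)=O(T^{1/4}\log^2T).
\end{equation}
Let $W(x)$ be the sum of $w(x/2^j)$ over the regular $j$. From
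\eqref{eq:block}, \eqref{eq:small} and \eqref{eq:count},
\begin{equation}\label{eq:toregular}
 \sum_kp_kc_kd_k=\sum_kW(k)p_kc_kd_k+o(\sqrt T).
\end{equation}

\subsection{The regular scales}

Put $\delta=\eta X$, so that $\delta^2\log T\to0$.

\begin{lemma}\label{lem:regular}
If $B$ is large enough and $j$ is regular, then
\begin{equation}\label{eq:decay}
 |u(r_j)|^2\leq(1+o(1))e^{-E_j}.
\end{equation}
For $|z|=r_j$ and $Y=1+2^j|z-r_j|$,
\begin{equation}\label{eq:flat}
 \left|\frac{u(z)}{u(r_j)}-1\right|\leq C\delta Y^{3/4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $|z|\leq r_{j+2X}$, and keep the notation $Y=1+2^j|z-r_j|$. The sum
of $|l_k|$ over $2^i\leq k<2^{i+1}$ is at most $\sqrt{e_i}$. We split
$L(z)-L(r_j)=\sum l_k(z^k-r_j^k)$ according to $i$.

The blocks $i>j+3X$ contribute $O(n\exp(-2^X))=O(e^{-T})$, by
\eqref{eq:lcrude}. The blocks $|i-j|\leq3X$ contribute $O(\delta)$,
because $j$ is regular. The blocks $i<j-3X$ contribute at most
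\begin{equation}\label{eq:low}
 2\sum_{i<j-3X}\sqrt{e_i}\,\min\{2^{i-j}Y,1\}.
\end{equation}

If $Y\leq2^X$, then \eqref{eq:low} is $O(4^{-X}\sqrt{\log T})$ by
\eqref{eq:energy}. Hence $L(z)-L(r_j)=O(\delta)$, which gives
\eqref{eq:flat} in this range. The choice $z=r_{j+2X}$ gives
$\lambda(r_{j+2X})=\lambda(r_j)+O(\delta)$, and \eqref{eq:decay}
follows from \eqref{eq:energy}.

If $Y>2^X$, then Cauchy--Schwarz and \eqref{eq:energy} bound
\eqref{eq:low} by $C_0\sqrt{\log T\,\log Y}$, with $C_0$ independent
of $B$. Since $\log Y>B\log2\cdot\log T$, we can fix $B$ so that this is
at most $\frac14\log Y$. Then $|L(z)-L(r_j)|\leq\frac12\log Y$, and the
left side of \eqref{eq:flat} is at most
$2Y^{1/2}\leq2\cdot2^{-X/4}Y^{3/4}\leq2\delta Y^{3/4}$.
\end{proof}

\begin{lemma}\label{lem:variation}
One has
\[
 \sum_{k:\,W(k)\neq0}k\,|c_{k+1}d_{k+1}-c_kd_k|^2\leq q+o(1).
\]
\end{lemma}
\begin{proof}
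For each $k$ with $W(k)\neq0$ choose a regular $j=j(k)$ with
$2^{j-1}<k<2^{j+1}$. On the circle $|z|=r_j$ we have
$|1-z|\asymp2^{-j}Y$. Cauchy's formula on this circle, the first
identity in \eqref{eq:coefficients}, and \eqref{eq:flat} show that both
$c_k$ and $c_{k+1}$ equal $u(r_j)(1+O(\delta))$. The second identity
gives
\[
 \Delta c_k=u(r_j)(H_k+\eps_k),\qquad
 \eps_k=\frac1{k(k+1)}[z^k]\frac{(u/u(r_j)-1)\,zL'}{1-z}.
\]
By \eqref{eq:flat}, $|u/u(r_j)-1|/|1-z|\leq C\delta2^j$ on the circle.
Parseval's formula therefore yields
\[
 \sum_{k:\,j(k)=j}k|\eps_k|^2
 \leq C\delta^22^{-j}\sum_{m\geq1}m^2|l_m|^2r_j^{2m}
 \leq C\delta^2\sum_{i\geq0}2^{i-j}\exp(-2^{i-j})\,e_i .
\]
Sum this over the regular $j$. The terms with $i\leq J-2X$ total
$O(\delta^2\log T)$, by \eqref{eq:energy}. The other terms have
$i>j+3X$ and $e_i\leq C4^i$, so they total $O(e^{-T})$. Thus
$\sum k|\eps_k|^2=o(1)$, and likewise for $h$.

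Put
\[
 \mathcal E(k)=\sum_{i\leq k}i\bigl(|l_i|^2+|\tilde l_i|^2\bigr),\qquad
 \mathcal E(0)=0.
\]
Then $\mathcal E(k)\leq E_j+\tilde E_j$ for $j=j(k)$. Write the
difference of the product as $d_{k+1}\Delta c_k+c_k\Delta d_k$.
By \eqref{eq:decay}, its modulus is at most
\[
 (1+o(1))\,e^{-\mathcal E(k)/2}
 \bigl(|H_k|+|\tilde H_k|+|\eps_k|+|\tilde\eps_k|\bigr).
\]
We have $(|H_k|+|\tilde H_k|)^2\leq q(|H_k|^2+|\tilde H_k|^2)$, since
$\tilde H_k=0$ when $q=1$. Finally, \eqref{eq:hardy} with
$\beta_k=e^{-\mathcal E(k)}$ gives
\[
 \sum_ke^{-\mathcal E(k)}k\bigl(|H_k|^2+|\tilde H_k|^2\bigr)
 \leq\sum_i\bigl(\mathcal E(i)-\mathcal E(i-1)\bigr)e^{-\mathcal E(i)}
 \leq\int_0^\infty e^{-t}\dd t=1.
\]
Minkowski's inequality completes the proof.
\end{proof}

\subsection{Summation by parts}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use the familiar device of estimating partial sums in mean square,
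as in the Sidon--Fomin inequality. Parseval's formula for
$p(z)/(z(1-z))$ on $|z|=\sqrt x$ gives
\[
 \sum_{k\geq1}|S_kp|^2x^{k-1}\leq\frac1{1-x}\qquad(0<x<1).
\]
Taking $x=r_j$, and separately integrating over $0<x<1-1/(nT)$, we obtain
\begin{equation}\label{eq:meansquare}
 \sum_{k\leq2^{j+1}}|S_kp|\leq C2^j,\qquad
 \sum_{k\leq n}\frac{|S_kp|^2}k\leq(1+o(1))T.
\end{equation}

Abel summation turns the sum on the right of \eqref{eq:toregular} into
\[
 -\sum_kW(k)\,S_kp\,(c_{k+1}d_{k+1}-c_kd_k)
 -\sum_k\bigl(W(k+1)-W(k)\bigr)S_kp\;c_{k+1}d_{k+1}.
\]
The function $W$ is supported in $[0,n]$. By Cauchy--Schwarz,
\eqref{eq:meansquare} and Lemma~\ref{lem:variation}, the first sum has
modulus at most $(1+o(1))\sqrt{qT}$.

On $[2^j,2^{j+1}]$, the function $W$ is constant unless exactly one of
$j$, $j+1$ is regular. In that case $W'=O(2^{-j})$, and the interval
contributes $O(1)$ to the second sum, by \eqref{eq:meansquare}. By
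\eqref{eq:count} there are $o(\sqrt T)$ such intervals. The proposition
now follows from \eqref{eq:toregular}.
\end{proof}

\section{Slowly turning spirals}\label{sec:spirals}

\subsection{Two elementary lemmas}

Let $\Sigma=\{\zeta:|\Im\zeta|<\pi/2\}$. For constant $\Psi'$, the next
lemma is essentially Royster's univalence criterion for powers
\cite{Royster}.

\begin{lemma}\label{lem:univalent}
If $\Psi$ is analytic and $|\Psi'-1|<1$ in $\Sigma$, then $e^\Psi$ is
univalent in $\Sigma$.
\end{lemma}
\begin{proof}
Suppose $\Psi(\zeta_1)-\Psi(\zeta_2)=2\pi\ii m$ with $m\in\mathbb Z$.
The mean $\mu$ of $\Psi'$ on the segment $[\zeta_1,\zeta_2]$ satisfies
$|\mu-1|<1$, so $\Re(1/\mu)>1/2$. Now $\zeta_1-\zeta_2=2\pi\ii m/\mu$
has imaginary part of modulus less than $\pi$. Hence $m=0$ and
$\zeta_1=\zeta_2$.
\end{proof}

\begin{lemma}\label{lem:slow}
If $v$ is analytic and $|(1-z)v'(z)|\leq\eps$ in $\D$, then for all
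$k\geq1$,
\[
 \sum_{k\leq i<2k}|v_i|=O(\eps),\qquad
 S_kv=v(1-1/k)+O(\eps),\qquad
 \frac1k\sum_{i=1}^kS_iv=v(1-1/k)+O(\eps).
\]
\end{lemma}
\begin{proof}
Parseval's formula gives $\sum i^2|v_i|^2r^{2i-2}\leq\eps^2/(1-r^2)$.
Take $r=e^{-1/k}$ and apply Cauchy--Schwarz to obtain the first bound.
The second follows from the first and
\[
 |S_kv-v(1-1/k)|\leq\sum_{i\leq k}\frac ik|v_i|+\sum_{i>k}e^{-i/k}|v_i|.
\]
For the third, average the second and use
$|v(1-1/i)-v(1-1/k)|\leq\eps\log(k/i)$.
\end{proof}

\subsection{The univalent function}

Fix $q\in\{1,2\}$ and $\sigma>0$, and again put $T=\log n$. In the rest
of this section, constants may depend on $\sigma$ and on the number
$\tau$ fixed below. The function
\[
 A(x)=q^{-1/2}\bigl((1-x)^2+\sigma^2\bigr)^{-1/4}
\]
is positive on the real axis. It is analytic and bounded, together with
its derivative, for $|\Im x|\leq\sigma/4$. For large $n$, define on
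$\Sigma$
\[
 \alpha(\zeta)=T^{-1/2}A(\zeta/T)+\ii T^{-5/4},\qquad
 \ell(\zeta)=\int_0^\zeta\bigl(e^{\ii\alpha(s)}-1\bigr)\dd s,\qquad
 \Psi(\zeta)=2\zeta+\ell(\zeta).
\]
Since $\Im A(\zeta/T)=O(1/T)$, we have $\Im\alpha>0$. Thus
$|\Psi'-1|<1$, and Lemma~\ref{lem:univalent} shows that
\begin{equation}\label{eq:g}
 g(z)=\frac{e^{\Psi(\zeta)}-1}{2\Psi'(0)},\qquad
 \zeta=\log\frac{1+z}{1-z},
\end{equation}
belongs to $\cS$. In $\Sigma$ we have $\Re\ell'<0$ and
$\ell'=O(T^{-1/2})$. Uniformly for $0\leq x\leq1$, Taylor's formula gives
\begin{equation}\label{eq:ell}
\begin{aligned}
 \ell'(xT)&=\ii T^{-1/2}A(x)+O(1/T),\\
 \ell(xT)&=\ii\sqrt T\int_0^xA-\frac12\int_0^xA^2+O(T^{-1/4}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:spiralcoeff}
For the function \eqref{eq:g}, $c_k=e^{\ell(\log k)}+O(T^{-1/2})$
uniformly in $k\geq1$.
\end{lemma}
\begin{proof}
Put $U=e^{\ell(\zeta)}$ and $V=(1+z)^2(U-1)$. Then
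\[
 g=\frac{4z+V}{2\Psi'(0)(1-z)^2},\qquad
 (1-z)V'=2(1-z^2)(U-1)+2(1+z)\,\ell'(\zeta)U.
\]
If $\Re\zeta\geq0$, then $U=O(1)$ and $U-1=O(T^{-1/2}|\zeta|)$. If
$\Re\zeta<0$, the same bounds hold with an extra factor $e^{|\zeta|/2}$,
and there $|1+z|\asymp e^{-|\zeta|}$. In both cases
$|1-z^2|\asymp e^{-|\zeta|}$. Hence $(1-z)V'=O(T^{-1/2})$ in $\D$.

Since $V(0)=0$, Lemma~\ref{lem:slow} gives
\[
 2\Psi'(0)\,c_k=4+\frac1k\sum_{i=1}^kS_iV=4+V(1-1/k)+O(T^{-1/2}).
\]
At $z=1-1/k$ we have $\zeta=\log k+O(1)$ and $V=4(U-1)+O(T^{-1/2})$.
Finally, $2\Psi'(0)=4+O(T^{-1/2})$.
\end{proof}

\subsection{The test polynomial}

\begin{proposition}\label{prop:lower}
For $q=1,2$,
\[
 \limsup_{n\to\infty}\frac{m_q(n)}{\sqrt{\log n}}\leq-(1+\sqrt2)\sqrt q.
\]
\end{proposition}
\begin{proof}
Take $g$ from \eqref{eq:g}, with $h=K$ if $q=1$ and $h=g$ if $q=2$.
Thus $c_kd_k=c_k^q$. To cancel the oscillation of this sequence, put
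\[
 \theta(\xi)=q\sqrt T\int_0^{\xi/T}A+\frac\pi2\bigl(1-e^{-\xi/\sqrt T}\bigr),
 \qquad
 \psi(z)=\exp\Bigl(-\ii\,\theta\Bigl(\log\frac1{1-z}\Bigr)\Bigr).
\]
The function $\theta$ is real on the real axis, and
$\theta'=O(T^{-1/2})$ in $\Sigma\cap\{\Re\xi>-\log2\}$. Therefore
\begin{equation}\label{eq:psi}
 \|\psi\|\leq1+O(T^{-1/2}),\qquad(1-z)\psi'(z)=O(T^{-1/2}),
\end{equation}
and $\psi\to1$ locally uniformly as $n\to\infty$.

Fix $0<\tau<\sqrt2-1$, and set
\[
 G(z)=\frac{1+\tau z}{1-\tau z},\qquad
 F(z)=1+\int_0^zG'(t)\psi(t)\dd t,\qquad
 \kappa=G'(1)=\frac{2\tau}{(1-\tau)^2}.
\]
We have $|G'|\leq2\tau(1-\tau^2)^{-1}\Re G$, where the factor is less
than $1$ and $\Re G$ is bounded away from zero. Since $\psi$ is bounded
and tends to $1$ locally uniformly, $F\to G$ uniformly in $\D$. By
\eqref{eq:psi}, $|F'|\leq\Re F$ for large $n$.

Define $f$ by $f(0)=0$ and $f'=\sum_{k<n}(1-k/n)F_kz^k$. Then $f'$ is an
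average of rotations of $F$ against the Fej\'er kernel. Hence $f\in\cD$,
and $\deg f\leq n$.

Write $(zF)'=\kappa\psi+v$, where $v=F+(zG'-\kappa)\psi$. By
\eqref{eq:psi}, $v'$ is bounded uniformly in $n$, so $\sum|v_k|=O(1)$.
It follows that
\[
 \Lambda(f,g,h;1)
 =\kappa\sum_{k=0}^{n-1}\Bigl(1-\frac kn\Bigr)\psi_kc_{k+1}^q+O(1).
\]
Lemma~\ref{lem:slow} gives $\sum_{k<n}|\psi_k|=O(\sqrt T)$ and
$\sum_{k<n}k|\psi_k|=O(n)$. Together with Lemma~\ref{lem:spiralcoeff},
these show that the last sum is
\[
 \sum_{k=0}^{n-1}\psi_ke^{q\ell(\log(k+1))}+O(1)
 =-\sum_{k=0}^{n-2}S_k\psi
   \int_{\log(k+1)}^{\log(k+2)}q\ell'(s)e^{q\ell(s)}\dd s+O(1).
\]
On the $k$th interval, $S_k\psi=e^{-\ii\theta(s)}+O(T^{-1/2})$, again by
Lemma~\ref{lem:slow}. As $\ell'e^{q\ell}=O(T^{-1/2})$, we conclude that
\[
 \Lambda(f,g,h;1)
 =-\kappa\int_0^Tq\ell'(s)\,e^{q\ell(s)-\ii\theta(s)}\dd s+O(1).
\]
For fixed $0<x\leq1$, \eqref{eq:ell} gives
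\[
 e^{q\ell(xT)-\ii\theta(xT)}\longrightarrow
 -\ii\exp\Bigl(-\frac q2\int_0^xA^2\Bigr).
\]
Bounded convergence now yields
\[
 \frac{\Lambda(f,g,h;1)}{\sqrt T}\longrightarrow
 -\kappa\int_0^1qA(x)\exp\Bigl(-\frac q2\int_0^xA^2\Bigr)\dd x.
\]
Since $\Lambda$ is a polynomial in $z$, $m_q(n)\leq\Re\Lambda(f,g,h;1)$.
As $\sigma\downarrow0$, the last integrand tends to $\sqrt q$ on
$(0,1)$. As $\tau\uparrow\sqrt2-1$, $\kappa$ tends to $1+\sqrt2$.
Fatou's lemma completes the proof.
\end{proof}

\section{Completion and the two corollaries}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The counterexample was given in Section~\ref{sec:beta}. By
Proposition~\ref{prop:lower}, Lemma~\ref{lem:reduction} and
Proposition~\ref{prop:upper}, in this order,
\[
 (1+\sqrt2-o(1))\sqrt{q\log n}\leq-m_q(n)
 \leq(1+\sqrt2)M_q(n)+O(1)\leq(1+\sqrt2+o(1))\sqrt{q\log n}.
\]
This proves \eqref{eq:main}.
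\end{proof}

The same chain of inequalities shows that
\begin{equation}\label{eq:Mq}
 M_q(n)\sim\sqrt{q\log n}\qquad(q=1,2).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:bernstein}]
For $|z|=1$ we have $(P*g)(z)=\sum p_kc_k$, where $p(x)=xzP'(xz)$ and
$\|p\|=\|P'\|$. Every polynomial $p$ of degree at most $n$ with $p(0)=0$
arises in this way. Hence $C_n=M_1(n)$, and \eqref{eq:Mq} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
Put
\begin{equation}\label{eq:npm}
 t=\log\frac1{1-r},\qquad n_+=\lceil t^2e^t\rceil,\qquad
 n_-=\lfloor e^t/t\rfloor.
\end{equation}
Then $\log n_\pm\sim t$, $\sum_{k\geq n_+}r^k=o(1)$ and
$n_-(1-r)\leq1/t$.

For $|z|=r$, truncate $x^2zf''(zx)$ at degree $n_+$. This changes its
norm and the sum in \eqref{eq:split} by $o(1)$. Hence
$|\Lambda|\leq(1+\sqrt2+o(1))M_2(n_+)+O(1)$.

In the other direction, let $f\in\cD$ have degree at most $n_-$. Then
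$\|\Lambda\|=O(\sqrt t)$ by \eqref{eq:reduction} and \eqref{eq:Mq}.
Bernstein's inequality shows that $\Lambda$ changes by $O(t^{-1/2})$
when a point of the unit circle is multiplied by $r$. The infimum in
question is therefore at most $m_2(n_-)+o(1)$. Now use \eqref{eq:main}
and \eqref{eq:Mq}.
\end{proof}

\section{A sharp consequence for Cauchy transforms}\label{sec:cauchy}

The space $\cF_2$ consists of the functions
\[
 v(z)=\int_{|x|=1}\frac{\dd\nu(x)}{(1-xz)^2},
\]
where $\nu$ is a complex measure. The norm $\|v\|_{\cF_2}$ is the least
total variation of such a measure; see \cite{HM}. MacGregor \cite{MacG}
showed that $\cS\not\subset\cF_2$. The next theorem gives the exact
rate at which the inclusion fails.

\begin{theorem}\label{thm:cauchy}
As $r\uparrow1$,
\[
 \sup_{g\in\cS}\left\|\frac{g(rz)}{rz}\right\|_{\cF_2}
 \sim\sqrt{\log\frac1{1-r}}.
\]
\end{theorem}
\begin{proof}
A measure $\nu$ represents $g(rz)/(rz)$ exactly when
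$\int x^{k-1}\dd\nu=c_kr^{k-1}$ for all $k\geq1$. By the Hahn--Banach
and Riesz theorems, the norm is the supremum of
$|\sum_kp_kc_kr^{k-1}|$ over all polynomials $p$ with $p(0)=0$ and
$\|p\|\leq1$.

Take $n_\pm$ from \eqref{eq:npm}. Truncating $p(rz)/r$ at degree $n_+$
shows that this supremum is at most $(1+o(1))M_1(n_+)+o(1)$, uniformly
in $g$. Conversely, let $\deg P\leq n_-$, $P(0)=0$ and $\|P\|\leq1$.
Then $p(z)=rP(z/r)$ satisfies $\|p\|\leq r^{-n_-}=1+o(1)$ and
$p_kr^{k-1}=P_k$. So the supremum over $g$ is at least
$(1-o(1))M_1(n_-)$. The theorem follows from \eqref{eq:Mq}.
\end{proof}

\end{document}
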